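\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\I{{\mathbf 1}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{The first thin pair has many empty triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a finite planar set $X$, let $\deg X$ be the largest number of empty triangles of $X$ that share an edge. B\'ar\'any, Marckert and Reitzner proved that $n$ independent uniform points from a convex body have expected degree at least $cn/\ln n$, and Reitzner and Temesvari removed the logarithm by means of Poisson approximation. We give a short elementary proof that the expected degree is at least $(n-2)/26$, for every convex body and every $n\ge 3$. The same method shows that the degree is of order $n$ in probability.
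\end{abstract}

\section{Introduction}

Suppose that $X\subset\R^2$ consists of $n\ge 3$ points, no three of them on a line. A triangle with vertices in $X$ is {\sl empty} if it contains no further point of $X$. For distinct $x,y\in X$, write $\deg(x,y)$ for the number of empty triangles having $xy$ as an edge, and put
\[
\deg X=\max_{\{x,y\}\subset X}\deg(x,y).
\]
This number is at most $n-2$. B\'ar\'any conjectured that it must tend to infinity with $n$, see \cite{er,bk}. For arbitrary sets it cannot be expected to grow linearly: as noted in \cite{bmr}, a construction of B\'ar\'any and Valtr \cite{bv} has degree $O(\sqrt n)$.

Random sets behave differently. Let $C\subset\R^2$ be a convex body, that is, a compact convex set with interior points, and let $\xi_n=\{X_1,\dots,X_n\}$ consist of independent uniform points of $C$. Almost surely no three of them are collinear. The main theorem of B\'ar\'any, Marckert and Reitzner \cite{bmr} says that
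\begin{equation}\label{eq:bmr}
\E(\deg\xi_n)\ge \frac{cn}{\ln n}
\end{equation}
with a universal constant $c>0$. Their proof averages over the pairs at distance at most $1/n$, and uses the L\"owner--John theorem and a large deviation bound for the number of such pairs. Temesvari \cite{te} replaced the large deviation bound by Markov's inequality, and extended the result to higher moments and dimensions.

The simplest earlier proof that we know of is due to Reitzner and Temesvari \cite{rt}. It gives $\E(\deg\xi_n)\ge c(C)\,n$, and works in every dimension. They restrict attention to the event that there is exactly one close pair. To estimate the probability that this happens and a given triangle is empty, they apply the Poisson limit theorem of Barbour and Eagleson \cite{be} to a sample conditioned to avoid the triangle and small disks around its vertices.

Here we prove the following bound from first principles.

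\begin{theorem}\label{th:mean}
For every convex body $C\subset\R^2$ and every $n\ge3$,
\[
\E(\deg\xi_n)\ge\frac{n-2}{26}.
\]
\end{theorem}

Since $n-2\ge n/3$ and $\ln n>1$, this contains \eqref{eq:bmr} with $c=1/78$. We have not optimised the constant; for the disk, \cite{rt} obtains the better value $0.11$ as $n\to\infty$.

It is also shown in \cite{bmr}, by a separate Poissonisation argument, that $\deg\xi_n\to\infty$ in probability. Our method gives this in a stronger form.

\begin{theorem}\label{th:proba}
For every convex body $C\subset\R^2$ and every $\varepsilon>0$,
\[
\limsup_{n\to\infty}\ \P(\deg\xi_n<\varepsilon n)\le 9\,\varepsilon^{1/4}.
\]
\end{theorem}

The idea of using a pair at distance of order $1/n$ comes from \cite{bmr}, and that of using a single such pair comes from \cite{rt}. Our proof differs from theirs in two ways. First, we do not count the close pairs or ask that there be only one. We take the first in a fixed order. This choice is unchanged when any other point is deleted, so each point that might spoil a triangle can be treated as a fresh uniform point. Deleting a point in this way is a familiar device, found in Efron's identity for random convex hulls \cite{ef} and in the backwards analysis of geometric algorithms \cite{se}. Second, we measure closeness by area, and find a close pair by the classical birthday argument, applied to small homothetic copies of $C$. These copies stay inside $C$, so neither the shape of $C$ nor its boundary needs any attention.

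\section{Proof of Theorem \ref{th:mean}}

Scale $C$ to have area one, so that areas are probabilities. Fix $s>0$, to be chosen later, and call a pair $\{x,y\}\subset C$ {\sl thin} if $\conv\{x,y,z\}$ has area at most $s$ for every $z\in C$. Let $A$ be the event that $\xi_n$ contains a thin pair. The {\sl first thin pair} of a subset of $\xi_n$ is the thin pair $\{X_i,X_j\}$, $i<j$, in that subset for which $(i,j)$ is lexicographically smallest.

For $k=1,\dots,n$ define $Z_k$ as follows. If $\xi_n\setminus\{X_k\}$ has no thin pair, then $Z_k=0$. Otherwise, join its first thin pair to each of its other $n-3$ points, and let $Z_k$ be the number of the resulting triangles that contain $X_k$. These triangles have area at most $s$ and are determined by the points other than $X_k$. Moreover, they exist only when $A$ occurs. Conditioning on the points other than $X_k$, we get
\begin{equation}\label{eq:Z}
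\E Z_k\le (n-3)\,s\,\P(A).
\end{equation}

Suppose that $A$ occurs, and let $\{x,y\}$ be the first thin pair of $\xi_n$. If one of the $n-2$ triangles on the edge $xy$ is not empty, it contains some $X_k$ other than its vertices. Then $\{x,y\}$ is also the first thin pair of $\xi_n\setminus\{X_k\}$, so this triangle is counted by $Z_k$. Therefore
\[
\deg\xi_n\ge (n-2)\,\I_A-\sum_{k=1}^n Z_k ,
\]
which is trivially true also when $A$ fails. Taking expectations and using \eqref{eq:Z} gives
\begin{equation}\label{eq:main}
\E(\deg\xi_n)\ge\bigl(n-2-n(n-3)s\bigr)\,\P(A).
\end{equation}
So all we need is a lower bound on $\P(A)$.

\begin{lemma}\label{lem:birthday}
With $t=s/(1+s)$ we have $\P(A)\ge 1-\exp\bigl(-\binom n2t^2\bigr)$.
\end{lemma}

Take $s=1/(2n-1)$. Then $n(n-3)s\le (n-2)/2$. Also $t=1/(2n)$, so $\binom n2t^2=(n-1)/(8n)\ge 1/12$, and the lemma gives $\P(A)\ge1-e^{-1/12}\ge 1/13$. Now \eqref{eq:main} yields Theorem \ref{th:mean}.\hfill$\Box$

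\medskip
\noindent{\bf Proof of Lemma \ref{lem:birthday}.} For $x\in C$ let $C_x=(1-t)x+tC$. This set contains $x$, lies in $C$, and has area $t^2$.

We claim that $\{x,y\}$ is thin whenever $C_x$ meets $C_y$. Indeed, in that case $(1-t)x+tu=(1-t)y+tv$ for some $u,v\in C$, that is, $y-x=s(u-v)$. Write $[a,b,c]=\frac12\det(b-a,c-a)$ for the signed area of a triangle. By linearity, for every $z\in C$,
\[
[x,y,z]=s\,\bigl([x,u,z]-[x,v,z]\bigr).
\]
Both triangles on the right lie in $C$. If their signed areas have opposite signs, the triangles are on opposite sides of the line $xz$, so their areas add up to at most one. Otherwise the difference is at most the larger of the two areas in absolute value. In both cases $|[x,y,z]|\le s$, as claimed.

Let $q_m$ be the probability that $C_{X_1},\dots,C_{X_m}$ are pairwise disjoint. When they are, they cover a part of $C$ of area $mt^2$, and $C_{X_{m+1}}$ can miss them only if $X_{m+1}$ falls outside this part. Hence $q_{m+1}\le(1-mt^2)\,q_m\le e^{-mt^2}q_m$. By the claim, and since $q_1=1$,
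\[
1-\P(A)\le q_n\le \exp\Bigl(-\tbinom n2t^2\Bigr). \tag*{$\Box$}
\]

\section{Proof of Theorem \ref{th:proba}}

We keep the notation of the previous section. This time we take a larger $s$, so that a thin pair is very likely to exist, and compensate by using only the triangles whose third vertex is fairly near that pair.

We may assume $\varepsilon<1/5$, as the bound exceeds one otherwise. Put $\theta=\sqrt{5\varepsilon}<1$ and $s=1/(n\sqrt\theta)$. For $x\in C$ let $R_x=(1-\theta)x+\theta C$, a subset of $C$ of area $\theta^2$. If $\{x,y\}$ is thin and $z=(1-\theta)x+\theta u\in R_x$, then
\begin{equation}\label{eq:small}
|[x,y,z]|=\theta\,|[x,y,u]|\le\theta s .
\end{equation}
We exclude three bad events.

The first is that $\xi_n$ has no thin pair. By Lemma \ref{lem:birthday} its probability is at most $e^{-1/(2\theta)}+o(1)\le 2\theta+o(1)$.

The second is that some $R_{X_i}$ contains fewer than $\mu/2$ points of $\xi_n\setminus\{X_i\}$, where $\mu=\theta^2(n-1)$. Given $X_i$, the number of these points is binomial with mean $\mu$. By Chernoff's bound \cite[Theorem 2.1]{jlr}, such a variable is at most $\mu/2$ with probability at most $e^{-\mu/8}$. So this event has probability at most $ne^{-\mu/8}=o(1)$.

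For the third, let $W$ count the ordered pairs $(k,l)$, $k\ne l$, such that $\xi_n\setminus\{X_k,X_l\}$ has a first thin pair $\{X_i,X_j\}$, $i<j$, and
\[
X_l\in R_{X_i},\qquad X_k\in\conv\{X_i,X_j,X_l\}.
\]
Reveal the other $n-2$ points, then $X_l$, then $X_k$. By \eqref{eq:small}, a given $(k,l)$ is counted with probability at most $\theta^2\cdot\theta s$. Thus $\E W\le n^2\theta^3s=\theta^{5/2}n$. The third bad event is $W\ge\theta^2n/4$, and by Markov's inequality its probability is at most $4\sqrt\theta$.

Suppose that none of the three occurs, and let $\{X_i,X_j\}$, $i<j$, be the first thin pair of $\xi_n$. At least $\mu/2-1$ points $X_l$ with $l\ne i,j$ lie in $R_{X_i}$. If for such a point $\conv\{X_i,X_j,X_l\}$ contains a further point $X_k$, then $W$ counts $(k,l)$, because deleting $X_k$ and $X_l$ does not change the first thin pair. Consequently, for large $n$,
\[
\deg\xi_n\ge\frac{\theta^2(n-1)}2-1-\frac{\theta^2n}4\ge\frac{\theta^2n}5=\varepsilon n .
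\]
The bad events have total probability at most $2\theta+4\sqrt\theta+o(1)$, and $2\theta+4\sqrt\theta\le6(5\varepsilon)^{1/4}\le9\varepsilon^{1/4}$.\hfill$\Box$

\end{document}
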